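\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\OO{\mathcal O}\def\PP{\mathcal P}\def\BB{\mathcal B}\def\RR{\mathcal R}
\def\LL{\mathcal L}\def\SS{\mathcal S}\def\QQ{\mathcal Q}\def\TT{\mathcal T}
\def\DD{\mathcal D}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\Sch{\mathbb S}
\def\GH{\mathsf{GH}}\def\kk{\mathbf k}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}\def\End{\operatorname{End}}
\def\Frob{\operatorname{Frob}_{q,t}}\def\Gr{\operatorname{Gr}}
\def\soc{\operatorname{soc}}\def\td{\operatorname{td}}\def\ch{\operatorname{ch}}
\newtheorem*{Thm}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

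\begin{document}

\title[Schubert intersections of Garsia--Haiman modules]{Schubert intersections of Garsia--Haiman modules and the extended Science Fiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Frobenius characteristic and the dimension of intersections of Garsia--Haiman modules obtained by deleting $d$ corners from a partition, where the deleted sets are the fixed points of a Schubert variety. The case $d=1$ is a recent theorem of Guo, Kang, Su and Xiong. This proves the extended Science Fiction conjecture of Kim and Oh, and we also prove their Schur positivity conjecture for Macdonald piece polynomials. The main tool is a vanishing theorem for the Procesi bundle on Grassmannians inside the Hilbert scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\widetilde H_\mu=\widetilde H_\mu[X;q,t]$ be the modified Macdonald polynomial of a partition $\mu\vdash N$. We regard $\mu$ as a set of cells in $\ZZ_{\ge0}^2$. The \emph{Garsia--Haiman module} $\GH_\mu$ is the bigraded $S_N$-module spanned by all partial derivatives of $\det(x_h^iy_h^j)_{1\le h\le N,\,(i,j)\in\mu}$. Haiman \cite{Hai} proved that $\Frob\GH_\mu=\widetilde H_\mu$ and $\dim\GH_\mu=N!$.

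In their Science Fiction, Bergeron and Garsia \cite{BG} predicted the character of the intersection of $k$ such modules, each obtained by deleting one corner from a common partition. They also predicted its dimension, $N!/k$. Both predictions were proved by Guo, Kang, Su and Xiong \cite{GKSX}. Kim and Oh \cite{KO} conjectured an extension in which several corners are deleted at once, and the purpose of this paper is to prove it.

Fix $\lambda\vdash n$, choose $s$ of its corners, and label them $1,\dots,s$ in any order. If corner $h$ is the cell $(i,j)$, put $w_h=q^it^j$. Fix $1\le d<s$, and put $N=n-d$ and $d'=s-d$. For a $d$-subset $S\subset[s]$, let $\lambda^S\vdash N$ be obtained by deleting the corners in $S$, and write $\GH_S=\GH_{\lambda^S}$. A sequence $\kk=(1\le k_1<\dots<k_d\le s)$ defines the \emph{Schubert family}
\[
\mathcal F_\kk=\bigl\{\{i_1<\dots<i_d\}: i_j\le k_j\text{ for all }j\bigr\}.
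\]
For $\kk=(d'+1,\dots,s)$ it consists of all $d$-subsets.

\begin{Thm}[{=Theorem \ref{thm:D}, Conjecture 2.3 in \cite{KO}}]
We have
\begin{equation}\label{eq:main}
\Frob\Bigl(\bigcap_{S\in\mathcal F_\kk}\GH_S\Bigr)
=\sum_{(i_1,\dots,i_d)}\Bigl(\prod_{j=1}^d\ \prod_{h\in[k_j]\setminus\{i_1,\dots,i_j\}}\frac{w_{i_j}}{w_{i_j}-w_h}\Bigr)\widetilde H_{\lambda^{\{i_1,\dots,i_d\}}},
\end{equation}
where the sum is over sequences of distinct indices with $i_j\le k_j$. The same formula with $w_{i_j}$ and $w_h$ exchanged in each fraction gives $\Frob\bigl(\sum_{S\in\mathcal F_\kk}\GH_S\bigr)$.
\end{Thm}

Kim and Oh write the right-hand side with divided differences; we compare the two forms in Section \ref{sec:KO}. The number $N!/k$ becomes a determinant. Let $\eta^{(r)}_m$ be the coefficient of $u^m$ in $-\log(1-u)/(1-u)^r$.

\begin{corollary}\label{cor:dim}
We have
\[
\dim\bigcap_{S\in\mathcal F_\kk}\GH_S=N!\det\bigl(\eta^{(d-i)}_{k_i-j+1}\bigr)_{i,j=1}^d,\qquad
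\dim\sum_{S\in\mathcal F_\kk}\GH_S=N!\det\bigl(\eta^{(d-i+1)}_{k_i-j+1}\bigr)_{i,j=1}^d.
\]
\end{corollary}

For $d=1$ the first number is $N!/k_1$. Deleting two corners out of three in all possible ways gives $\frac5{12}N!$, and two out of four gives $\frac{17}{72}N!$.

For a partition $\nu\subseteq d\times d'$, meaning that $\nu$ has at most $d$ rows and $d'$ columns, Kim and Oh define the \emph{Macdonald piece polynomial}
\[
\mathrm I_\nu=(-1)^{|\nu|}\sum_{|S|=d}\frac{s_\nu[z_S]\prod_{j\notin S}z_j}{\prod_{i\in S,\,j\notin S}(z_j-z_i)}\,\widetilde H_{\lambda^S},\qquad z_i=w_i^{-1}.
\]
Let $\tilde\nu$ be the conjugate of the complement of $\nu$ in the rectangle, and put $a(\alpha)=\sum_i\max(\alpha_i-i,0)$.

\begin{Thm}[{=Theorem \ref{thm:E}, conjectured in \cite[Section 1.4]{KO}}]
The symmetric function $(-1)^{a(\tilde\nu)}\mathrm I_\nu$ is the Frobenius characteristic of a bigraded $S_N$-module. In particular, its Schur coefficients lie in $\ZZ_{\ge0}[q^{\pm1},t^{\pm1}]$.
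\end{Thm}

The closest earlier results are the following.
\begin{itemize}
\item Butler's conjecture, which is the Schur positivity of \eqref{eq:main} for $d=1$ and $k_1=2$, was proved by Guo, Kang and Xiong \cite{GKX} and by Khoroshkin and Makedonskyi \cite{KM}.
\item For $d=1$, the paper \cite{GKSX} proves the formulas above for both intersections and sums, and shows that the modules generate a distributive lattice.
\item Kim and Oh \cite{KO} computed $\mathrm I_\nu$ at $q=t=1$ and showed that $\nabla s_{\tilde\nu}$ can be extracted from it. They left open even its monomial positivity.
\end{itemize}

Our starting point is the idea of \cite{GKSX} to join the partitions $\lambda^S$ by a family of ideals and to restrict the Procesi bundle to that family. Here the family is a Grassmannian. The difficulty is to find and prove the correct replacement for the regularity used on projective space. It is the vanishing
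\[
H^i(\Gr(d,s),\PP\otimes\Sch_\beta\SS)=0\qquad\text{for } i>a(\beta),
\]
where $\SS$ is the tautological subbundle (Theorem \ref{thm:B}). We first prove a vanishing theorem on the parabolic flag Hilbert scheme of Carlsson, Gorsky and Mellit \cite{CGM}, using the fact that one basis is adapted to all of Haiman's polygraph ideals simultaneously. We then descend to the Grassmannian by alternating Koszul complexes with Bott's theorem.

The method also describes arbitrary families of subsets. It shows exactly when the distributivity of the original Science Fiction survives.

\begin{Thm}[=Theorem \ref{thm:F}]
There are $\ZZ^s$-graded vector spaces $U_\alpha$, graded subspaces $U_{\alpha,S}\subseteq U_\alpha$ and positive rational numbers $m_\alpha$, indexed by $\alpha\subseteq d'\times d$ and depending only on $s$ and $d$, with the following property. For every $\lambda$ and every choice of corners, there are bigraded $S_N$-modules $\mathsf W_\alpha$ of dimension $m_\alpha N!$ and an isomorphism of bigraded modules
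\begin{equation}\label{eq:prim}
\sum_{S}\GH_S\simeq\bigoplus_\alpha U_\alpha\otimes\mathsf W_\alpha\quad\text{carrying each $\GH_S$ onto }\bigoplus_\alpha U_{\alpha,S}\otimes\mathsf W_\alpha .
\end{equation}
Here the $h$-th unit vector of $\ZZ^s$ is given the bidegree of $w_h$. The modules $\GH_S$ generate a distributive lattice if and only if $d=1$ or $d=s-1$.
\end{Thm}

Thus any subspace formed from the $\GH_S$ by sums and intersections has dimension $N!$ times a constant independent of $\lambda$. We do not have a closed formula for this constant beyond Schubert families.

Section \ref{sec:pre} collects background. Section \ref{sec:push} treats the parabolic flag Hilbert scheme, and Section \ref{sec:fiber} passes to the Grassmannian. Section \ref{sec:model} identifies intersections with cohomology groups, whose characters and dimensions are computed in Section \ref{sec:loc}. Section \ref{sec:tilt} proves the last two theorems.

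\section{Preliminaries: Procesi bundles, Bott's theorem, etc.}\label{sec:pre}

\subsection{Hilbert schemes}
Put $R=\CC[x,y]$ and $A_n=\CC[x_1,y_1,\dots,x_n,y_n]$. Let $H_n$ be the Hilbert scheme of ideals of colength $n$ in $R$. It is smooth of dimension $2n$ and carries the bundle $\BB_n$ with fibers $R/I$. Let $X_n$ be the reduced scheme of tuples $(I,P_1,\dots,P_n)$ such that $R/I$ has cycle $\sum P_i$, where $P_i=(x_i,y_i)$. The \emph{Procesi bundle} $\PP_n$ is the direct image of $\OO_{X_n}$ on $H_n$. It is a quotient of $A_n\otimes\OO$, and we write $J(I)$ for the kernel of $A_n\to\PP_n(I)$. The torus $T=(\CC^\times)^2$ acts with weights $q,t$ on $x,y$.

We use the following results from \cite[Section 3]{Hai}, where $\mathfrak a\subset A_n$ is the ideal generated by the alternating polynomials.
\begin{enumerate}
\item[(H1)] The map $X_n\to H_n$ is finite flat of degree $n!$, and $X_n=\operatorname{Proj}\bigoplus_r\mathfrak a^r$. For the monomial ideal $I_\mu$, we have $J(I_\mu)^\perp=\GH_\mu$ under the differentiation pairing, and $\Frob\PP_n(I_\mu)=\widetilde H_\mu$.
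\item[(H2)] $\PP_n^\vee\simeq\PP_n\otimes\det\BB_n^\vee\otimes\operatorname{sgn}$.
\item[(H3)] The open subset of $X_n$ on which $r$ prescribed points are disjoint from the others is canonically an open subset of $X_r\times X_{n-r}$.
\item[(H4)] The nested Hilbert scheme $H_{n-1,n}$ is smooth and irreducible of dimension $2n$. Its projections $p$ to $H_n$ and $p'$ to $H_{n-1}$ satisfy $Rp_*p'^*\PP_{n-1}=\PP_n$.
\end{enumerate}

\subsection{Bott's theorem}
Write $r_+=\max(r,0)$. For a dominant (weakly decreasing) integer sequence $\beta$, let $\Sch_\beta$ be the Schur functor and put
\[
a(\beta)=\sum_i(\beta_i-i)_+,\qquad b(\beta)=\sum_i(\beta_i-i+1)_+.
\]
For a partition with conjugate $\beta'$, we have $a(\beta)+b(\beta')=|\beta|$. An object of a derived category is \emph{built from} a list of objects if it is an iterated extension of members of the list.

Let $\LL_1,\dots,\LL_r$ be the successive quotients on the flag bundle of a vector bundle $E$, where $\LL_1$ is a quotient of $E$. Bott's theorem \cite[Chapter 4]{Wey} computes the derived direct image of $\LL^m=\bigotimes\LL_i^{m_i}$. It is zero if the numbers $m_i-i$ are not distinct. Otherwise it is $\Sch_\beta E[-\ell]$, where $(\beta_i-i)$ is their decreasing rearrangement and $\ell$ is the length of the sorting permutation.

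Let $G=\Gr(d,V)$ with $\dim V=s$, and let $\SS$ and $\QQ$ be the tautological subbundle and quotient. The cohomology of $\Sch_\delta\QQ\otimes\Sch_\beta\SS$ is given by the same rule for the concatenation $(\delta,\beta)$.

\begin{lemma}\label{lem:bott}
Let $\alpha,\delta\subseteq d'\times d$ and $\beta\subseteq d\times d'$.
\begin{enumerate}
\item $H^j(G,\Sch_\delta\QQ\otimes\Sch_\beta\SS)=0$ for $j<b(\beta)-b(\delta)$.
\item $H^j(G,\Sch_\alpha\QQ^\vee\otimes\Sch_\delta\QQ^\vee)=0$ for $j>a(\alpha)+b(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $v_h=\delta_h+d'+1-h\ge1$ and $u_i=\beta_i+1-i\le d'$. Cohomology occurs only if these numbers are distinct, and then in degree $j=\#\{(i,h):v_h<u_i\}$. Call an integer in $[1,d']$ a hole if it is not among the $v_h$. The number of holes is $r=\#\{h:\delta_h\ge h\}$. The positive $u_i$ are distinct holes, so
\[
b(\beta)-j=\sum_{u_i>0}\#\{\text{holes}\le u_i\}\le\binom{r+1}2\le b(\delta).
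\]

(2) A summand $\Sch_\epsilon\QQ^\vee$ can have cohomology only in a degree $rd$, where $\epsilon_i\ge d+r$ for all $i\le r$. Since $\epsilon$ is dominated by $\alpha+\delta$, we get $r(d+r)\le\sum_{i\le r}(\alpha_i+\delta_i)\le a(\alpha)+b(\delta)+r^2$.
\end{proof}

We also recall Kapranov's results \cite{Kap}. For $\alpha,\gamma\subseteq d'\times d$, the space $\Ext^\bullet(\Sch_\alpha\QQ,\Sch_\gamma\QQ)$ is zero unless $\alpha\subseteq\gamma$, and is $\CC$ if $\alpha=\gamma$. For $\beta\subseteq d\times d'$, the space $\Ext^\bullet(\Sch_\alpha\QQ,\Sch_\beta\SS)$ is zero unless $\alpha=\beta'$, in which case it is $\CC$ in degree $|\beta|$. Every $E\in D^b(G)$ has an increasing filtration whose $m$-th layer is
\begin{equation}\label{eq:kap}
\bigoplus_{\beta\subseteq d\times d',\ |\beta|=m}R\Gamma(G,E\otimes\Sch_\beta\SS)\otimes\Sch_{\beta'}\QQ^\vee[m].
\end{equation}

\section{A pushforward theorem for flagged polygraphs}\label{sec:push}

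In this section $N,d\ge0$ are arbitrary and $n=N+d$. Let $F=F_{N,d}$ be the scheme representing chains of ideals
\[
I_0\supset I_1\supset\dots\supset I_d,\qquad I_i\in H_{N+i},\qquad xI_0\subseteq I_d .
\]
Up to exchanging $x$ and $y$, this is the parabolic flag Hilbert scheme of \cite{CGM}. Let $p:F\to H_n$ be the projective morphism recording $I_d$. On $F$ we have the bundles
\[
\RR_i=R/I_i,\qquad \SS_i=I_i/I_d,\qquad \LL_i=I_{i-1}/I_i=\ker(\RR_i\to\RR_{i-1}),
\]
and the pullback $\PP$ of $\PP_N$. For $c=(c_1\le\dots\le c_l)$ with $0\le c_j\le d$, put $\RR_c=\bigotimes_j\RR_{c_j}$.

\begin{maintheorem}\label{thm:A}
For every $c$ and every $m\in\ZZ_{\ge0}^d$,
\[
R^ip_*(\PP\otimes\RR_c\otimes\LL^m)=0\qquad\text{for }i>\sum_j(m_j-1)_+ .
\]
Moreover, the natural map $A_n\otimes\OO_{H_n}\to p_*\PP$ is surjective.
\end{maintheorem}

\subsection{Dimension estimates}

\begin{lemma}\label{lem:dim}
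The locus in $F$ where $y$ has at most $r$ distinct nonzero eigenvalues on $\RR_d$ has dimension at most $N+r$.
\end{lemma}
\begin{proof}
Decomposing into generalized eigenspaces of $y$ and translating reduces us to $r=0$, since each nonzero eigenvalue contributes one parameter.

Fix the nilpotent $\CC[y]$-module $M=R/I_d$, and put $\mu_j=\dim(\ker y\cap y^{j-1}M)$. A point of the locus is given by a chain of quotient modules $M=M_d\to\dots\to M_0$, a homomorphism $x:M_0\to M$, and the vector $1\in M$. These data are taken modulo the group $\operatorname{Aut}M$, which acts freely and has dimension $\sum\mu_j^2$.

Each step of the chain divides by a line in $\ker y$. If the line lies in the image of $y^{j-1}$ but not in that of $y^j$, the step lowers $\mu_j$ by one and fixes the other $\mu_i$. Suppose that $d_j$ steps are of this kind. Then the chains depend on $\sum_j\bigl(d_j\mu_j-\binom{d_j+1}2\bigr)$ parameters, and $\dim\Hom_{\CC[y]}(M_0,M)=\sum_j\mu_j(\mu_j-d_j)$. The total dimension is at most $n-\sum_j\binom{d_j+1}2\le n-d$.
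\end{proof}

A superscript $\circ$ will denote the open subset where the $n$ points have distinct $y$-coordinates.

\begin{lemma}\label{lem:CM}
The scheme $F$ is reduced and Cohen--Macaulay of pure dimension $N+n$, and $F^\circ$ is dense in it.
\end{lemma}
\begin{proof}
Induct on $d$, starting from $H_N$. The sheaf $I_{d-1}/xI_0$ on $F_{N,d-1}\times\operatorname{Spec}\CC[y]$ is flat over $F_{N,d-1}$, with fibers of rank one over $\CC[y]$. Hence it is locally the cokernel of a map $\OO^r\to\OO^{r+1}$. The scheme $F$ parametrizes its invertible quotients, so it is locally cut out by $r$ equations in a $\mathbb P^r$-bundle. Its expected dimension is therefore $N+n$, and Lemma \ref{lem:dim} shows that this is attained. The proof of that lemma also shows that $F\setminus F^\circ$ has smaller dimension. Since $F^\circ$ is smooth, $F$ is reduced.
\end{proof}

\subsection{Flagged polygraphs}
For $\tau:[l]\to[n]$, let $\Gamma_\tau$ be the space of tuples $(P_1,\dots,P_n,Q_1,\dots,Q_l)$ of points of $\mathbb A^2$ with $Q_j=P_{\tau(j)}$. The \emph{polygraph} is the reduced union $Z_{n,l}=\bigcup_\tau\Gamma_\tau$. For $0\le h\le n$ and $0\le j\le l$, let $\mathfrak i(h,j)\subseteq\CC[Z_{n,l}]$ be the radical ideal of
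\[
\bigcup_{\tau([j])\subseteq[h]}\Gamma_\tau\cap\{x_{h+1}=\dots=x_n=0\}.
\]
After reversing the labels of the $P_i$, this is Haiman's ideal $I(n-h,n-h,j)$.

\begin{theorem}[{Haiman \cite[Theorem 4.2]{Hai}}]\label{thm:basis}
The ring $\CC[Z_{n,l}]$ has a basis over $\CC[y_1,\dots,y_n]$ such that every $\mathfrak i(h,j)$ is spanned by a subset of the basis.
\end{theorem}

Define reduced schemes
\[
Z(c)=\bigcup_{\tau(j)\le N+c_j\ \forall j}\Gamma_\tau\cap\{x_{N+1}=\dots=x_n=0\},\qquad
\widetilde Z(c)=\operatorname{Proj}\bigoplus_{r\ge0}\mathfrak a^r\CC[Z(c)].
\]
By (H1), $\widetilde Z(c)$ is the closure of $Z(c)^\circ$ in $X_n\times(\mathbb A^2)^l$. In particular, it is finite over $H_n$. Part (2) below is Haiman's antisymmetrization argument, as adapted in \cite[Section 3]{GKSX}.

\begin{lemma}\label{lem:ideal}
\begin{enumerate}
\item The ideal of $Z(c)$ is $\mathfrak i(N,0)+\sum_j\mathfrak i(N+c_j,j)$.
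\item Let $c^+$ be obtained by appending to $c$ a sequence of $r$ blocks, each consisting of $n$ entries equal to $d$. Then $\mathfrak a^r\CC[Z(c)]$ is isomorphic to the part of $\CC[Z(c^+)]$ that is alternating in each block, compatibly with restriction maps.
\item The scheme $\widetilde Z(c)$ is flat over $\CC[y_1,\dots,y_n]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The scheme $Z_{n,l}^\circ$ is the disjoint union of the $\Gamma_\tau^\circ$. Since $c$ is weakly increasing, the assertion is clear on each of them. By Theorem \ref{thm:basis}, the quotient by the displayed sum is free over $\CC[y_1,\dots,y_n]$. It therefore embeds in its localization at $\prod_{i<j}(y_i-y_j)$, and the assertion follows.

(2) Restrict functions to the locus where each block of new points equals $(P_1,\dots,P_n)$. The image of the alternating part is $\mathfrak a^r\CC[Z(c)]$. An alternating function vanishes on every component where $\tau$ is not injective on some block. Every other component can be moved into our locus by permuting within blocks. Hence the restriction is injective.

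(3) By (1) and (2), each $\mathfrak a^r\CC[Z(c)]$ is a direct summand of a free module.
\end{proof}

\subsection{Haiman's criterion and induction}
We use \cite[Lemma 3.8.5]{Hai} in the form given in \cite[Theorem 3.1]{GKSX}.

\begin{theorem}[Haiman]\label{thm:crit}
Let $g:W\to Z$ be a proper morphism of schemes of finite type over $\CC$. Let $\zeta_1,\dots,\zeta_r$ be functions on $Z$ that form a regular sequence along their zero loci in both $Z$ and $W$. Suppose that $R^ig_*\OO_W=0$ for $i\ge r-1$, and that $\OO_Z\to Rg_*\OO_W$ is an isomorphism outside the zero locus. Then it is an isomorphism everywhere.
\end{theorem}

Let $W=\operatorname{Spec}_F(\PP\otimes\RR_c)$. It is finite flat over $F$ and \'etale over $F^\circ$, so it is reduced and Cohen--Macaulay. A point of $W$ consists of a chain of ideals, an ordering $P_1,\dots,P_N$ of the cycle of $R/I_0$, and points $Q_j\in\operatorname{Spec}R/I_{c_j}$. Let $P_{N+i}$ be the support of $I_{i-1}/I_i$. Forgetting all ideals except $I_d$ identifies $W^\circ$ with $Z(c)^\circ$, and hence gives a proper surjection $g:W\to\widetilde Z(c)$.

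\begin{proposition}\label{prop:push}
We have $Rg_*\OO_W=\OO_{\widetilde Z(c)}$.
\end{proposition}
\begin{proof}
Induct on $n$, for all $d$ and $c$ at once. An ideal of colength one in the chain is the ideal of $P_1$. So if $d=0$ or $n\le2$, then $g$ is a closed embedding, hence an isomorphism. In the remaining cases we apply Theorem \ref{thm:crit} to $\zeta_i=y_i-y_{i+1}$ for $1\le i<n$.

This sequence is regular on $\widetilde Z(c)$ by Lemma \ref{lem:ideal}(3). Its zero locus in $W$ has codimension at least $n-1$ by Lemma \ref{lem:dim}, so it is also regular on $W$.

Near a point outside the zero locus, the $P_i$ fall into two nonempty groups with disjoint sets of $y$-coordinates. The chain splits accordingly, and each $Q_j$ belongs to one group. By (H3), $g$ is then locally a product of two morphisms of the same kind with smaller $n$. The induction hypothesis applies to both.

It remains to show that $R^ig_*\OO_W=0$ for $i\ge n-2$ along the zero locus. By translation we may work at a point where $y$ is nilpotent on $R/I_d$.

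Suppose $n\ge4$, and let $\kappa$ be the dimension of the kernel of $x$ on $R/I_d$. The fiber of $p$ consists of $y$-stable partial flags in this kernel. Each extends to a complete $y$-stable flag, which is a point of $F_{n-\kappa,\kappa}$. By Lemma \ref{lem:dim}, the fiber has dimension at most $n-\kappa$. If $\kappa\le2$, it has dimension at most one. In either case the fibers of $p$, and hence of $g$, have dimension at most $n-3$.

Suppose $n=3$. The chain is determined by $I_d$, the $P_i$, and the line $\LL_d$, which lies in the rank two kernel of evaluation $\RR_d\to\OO$ at $P_1$. Thus $W$ is closed in a $\mathbb P^1$-bundle over $\widetilde Z(c)$. On this bundle the first direct image is right exact and kills the structure sheaf, so $R^{>0}g_*\OO_W=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Proposition \ref{prop:push} shows that $Rp_*(\PP\otimes\RR_c)$ is the direct image of $\OO_{\widetilde Z(c)}$. For empty $c$, this is a quotient of $A_n\otimes\OO$, which proves the last assertion.

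Next suppose that $m$ is the indicator vector of a set $E\subseteq[d]$. Then $\LL^m$ is resolved by $\bigotimes_{i\in E}[\RR_i\to\RR_{i-1}]$, placed in degrees $\ge0$. For each $i\in E$, insert into $c$ a new position $j(i)$ between the entries $\le i-1$ and the entries $\ge i$, keeping the new positions in increasing order of $i$. For $E'\subseteq E$, let $c(E')$ have the entry $i-1$ in position $j(i)$ if $i\in E'$, and the entry $i$ otherwise. All these sequences are weakly increasing. Hence $Rp_*(\PP\otimes\RR_c\otimes\LL^m)$ is the direct image of the complex of restriction maps
\[
\OO_{\widetilde Z(c(\varnothing))}\longrightarrow\bigoplus_{|E'|=1}\OO_{\widetilde Z(c(E'))}\longrightarrow\bigoplus_{|E'|=2}\OO_{\widetilde Z(c(E'))}\longrightarrow\cdots.
\]
By Lemma \ref{lem:ideal}(2), it suffices to show that the corresponding complex of rings $\CC[Z(c(E')^+)]$ is exact in positive degrees.

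By Lemma \ref{lem:ideal}(1), the ideal of $Z(c(E')^+)$ is obtained from that of $Z(c(\varnothing)^+)$ by adding the ideals $\mathfrak i(N+i-1,j(i))$ for $i\in E'$. By Theorem \ref{thm:basis}, the complex is a direct sum indexed by basis elements. A basis element that survives in degree zero contributes the augmented cochain complex of a simplex. Its vertices are the $i\in E$ for which the element lies outside $\mathfrak i(N+i-1,j(i))$. This complex is exact unless the simplex is empty, in which case it is concentrated in degree zero.

Finally, suppose $m_i\ge2$. The sequence $0\to\LL_i\to\RR_i\to\RR_{i-1}\to0$ lowers $m_i$ by one at the cost of one cohomological degree. Induction on $\sum m_i$ completes the proof. \qed

\section{The Procesi bundle on a socle Grassmannian}\label{sec:fiber}

Let $I\in H_n$ be supported at the origin, let $V\subseteq\soc(R/I)$ be a subspace of dimension at least $d$, and let $G=\Gr(d,V)$. Consider
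\[
f:G\longrightarrow H_N,\qquad L\longmapsto I+L,
\]
and write $\PP=f^*\PP_N$. Since $f^*\BB_N$ is the quotient of a trivial bundle by $\SS$, (H2) gives
\begin{equation}\label{eq:dual}
\PP^\vee\simeq\PP\otimes\det\SS\otimes\operatorname{sgn}.
\end{equation}

\begin{maintheorem}\label{thm:B}
For every dominant $\beta\in\ZZ^d$, we have $H^i(G,\PP\otimes\Sch_\beta\SS)=0$ for $i>a(\beta)$. Moreover, $A_N\to H^0(G,\PP)$ is surjective.
\end{maintheorem}

\subsection{Equations for the fiber}
Let $F_j\subseteq F$ be the subscheme on which $y$ kills $\SS_j$. Then $F_d=F$, and $F_j$ is the zero scheme in $F_{j+1}$ of the map $y:\LL_{j+1}\to\SS_j$.

\begin{lemma}\label{lem:reg}
This section is regular, and $F_j$ is Cohen--Macaulay of pure dimension $N+n-\binom{d-j+1}2$.
\end{lemma}
\begin{proof}
Consider an ideal supported at the origin whose quotient has socle of dimension $\sigma$. By the Hilbert--Burch theorem it is locally generated by the maximal minors of a $(\sigma+1)\times\sigma$ matrix with entries in $(x,y)$. Its colength is therefore at least $\binom{\sigma+1}2$. On $F_j$ the socle at the origin contains $\SS_j$, so $y$ has at most $n-\binom{d-j+1}2$ nonzero eigenvalues. Lemma \ref{lem:dim} shows that $\dim F_j$ is at most the stated number, which is the expected dimension. Use Lemma \ref{lem:CM} and descending induction on $j$.
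\end{proof}

For the rest of this section we base change to the local ring $\OO_I$ of $H_n$ at $I$. Higher direct images become cohomology groups, and $\RR_d$ becomes trivial. Put $\sigma=\dim\soc(R/I)$.

\begin{lemma}\label{lem:HB}
There are a direct summand $K\subseteq\BB_n$ of rank $\sigma$ and a map $\phi:K\to\OO_I^{\sigma+1}$ with the following properties. The kernel of $(x,y):\BB_n\to\BB_n^2$ equals $\ker\phi$ after any base change, and the entries of $\phi$ are part of a regular system of parameters of $\OO_I$.
\end{lemma}
\begin{proof}
The Koszul complex $\BB_n\to\BB_n^2\to\BB_n$ is the direct sum of a contractible complex and a minimal complex $K\xrightarrow{\phi}\OO_I^{\sigma+1}\to\OO_I$. This gives the first property. By uniqueness of minimal complexes, $\phi$ is the value at $x=y=0$ of a Hilbert--Burch matrix for the universal family. Adding $\varepsilon C$ to the Hilbert--Burch matrix of $I$, for any constant matrix $C$, defines a first-order deformation of $I$ \cite[Section 8]{Har}. So the differential of $\phi$ at $I$ is surjective.
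\end{proof}

\subsection{The Koszul--Bott induction}

\begin{proposition}\label{prop:KB}
Let $0\le j\le d$, let $c$ have entries at most $j$, let $m\in\ZZ_{\ge0}^j$, and let $\beta\in\ZZ^{d-j}$ be dominant. Then
\[
H^i(F_j,\PP\otimes\RR_c\otimes\LL^m\otimes\Sch_\beta\SS_j)=0\qquad\text{for }i>a(\beta)+\sum_{h\le j}(m_h-1)_+ .
\]
Moreover, $H^0(F,\PP)\to H^0(F_j,\PP)$ is surjective.
\end{proposition}
\begin{proof}
We use descending induction on $j$. The case $j=d$ is Theorem \ref{thm:A}, so let $j<d$.

If $\beta_1<0$, write $\Sch_\beta\SS_j=\Sch_{\beta-\beta_1}\SS_j\otimes(\det\RR_j)^{-\beta_1}$. The second factor is a summand of a tensor power of $\RR_j$ and can be absorbed into $\RR_c$. Since $a(\beta)=a(\beta-\beta_1)=0$, we may assume $\beta_1\ge0$.

Let $u$ be the largest index with $\beta_u\ge u-1$, and put
\[
r=\beta_u-u+1\ge0,\qquad \gamma=(\beta_1+1,\dots,\beta_{u-1}+1,\beta_{u+1},\dots,\beta_{d-j}).
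\]
We have $\beta_v\ge v$ for $v<u$ and $\beta_v\le v-2$ for $v>u$. Therefore
\begin{equation}\label{eq:count}
(r-1)_++a(\gamma)-(u-1)=a(\beta).
\end{equation}
On $F_j$ both $x$ and $y$ kill $\SS_j$. So forgetting $I_{j+1},\dots,I_{d-1}$ exhibits $F_j$ as the flag bundle of $\SS_j$ over a scheme on which $\PP\otimes\RR_c\otimes\LL^m$ is defined. By Bott's theorem, the cohomology is unchanged if we replace $\Sch_\beta\SS_j$ by
\[
\LL_{j+1}^r\otimes\Sch_\gamma\SS_{j+1}[u-1].
\]

Now use the Koszul resolution of $\OO_{F_j}$ on $F_{j+1}$. Its $e$-th term is $\bigwedge^e(\LL_{j+1}\otimes\SS_j^\vee)$, an extension of the bundles $\LL_{j+1}^{e'}\otimes\bigwedge^{e'}\SS_{j+1}^\vee$ with $e'\in\{e-1,e\}$. By Pieri's rule, our object is built from the objects
\[
\PP\otimes\RR_c\otimes\LL^m\otimes\LL_{j+1}^{r+e'}\otimes\Sch_{\bar\gamma}\SS_{j+1}[u-1+e]
\]
on $F_{j+1}$, where $0\le e'\le e$ and $\bar\gamma\le\gamma$ entrywise. We have $a(\bar\gamma)\le a(\gamma)$ and $(r+e'-1)_+-e\le(r-1)_+$. The induction hypothesis and \eqref{eq:count} give the vanishing.

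For $e\ge1$, the induction hypothesis also shows that the $e$-th Koszul term tensored with $\PP$ has no cohomology in degrees $\ge e$. Hence $H^0(F_{j+1},\PP)\to H^0(F_j,\PP)$ is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
First let $V$ be the whole socle. The scheme-theoretic fiber of $F_0$ over $I$ is the flag bundle of $\SS$ over $G$, of dimension $d\sigma-\binom{d+1}2$. On $F_0$ we have $\SS_0\subseteq K$ and $\phi(\SS_0)=0$. By Lemma \ref{lem:HB}, the fiber is cut out by $\phi:K/\SS_0\to\OO^{\sigma+1}$ together with $2n-\sigma(\sigma+1)$ further functions. This is a section of a bundle of rank $2n-d(\sigma+1)$. By Lemma \ref{lem:reg} that rank is the codimension of the fiber, so the section is regular.

The bundle $K/\SS_0$ is a summand of $\RR_0$. Thus the terms of the Koszul complex are summands of sums of tensor powers of $\RR_0$, and Proposition \ref{prop:KB} with $j=0$ gives the vanishing. For $\beta=0$ it also shows that $H^0(F,\PP)\to H^0(G,\PP)$ is surjective. The functions $x_i,y_i$ with $i>N$ vanish on the fiber, so Theorem \ref{thm:A} gives the surjectivity of $A_N\to H^0(G,\PP)$.

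For a smaller $V$, the Grassmannian is the zero scheme of the regular section $\SS\to\soc(R/I)/V$. The $e$-th Koszul term tensored with $\Sch_\beta\SS$ is a sum of bundles $\Sch_\gamma\SS$, where $\gamma$ is obtained by adding $e$ boxes to $\beta$. We have $a(\gamma)\le a(\beta)+e$, and $a(\gamma)\le e-1$ if $\beta=0$ and $e\ge1$. Both assertions follow. \qed

\section{A cohomological model for Schubert intersections}\label{sec:model}

We return to the setting of the introduction. Take $I=I_\lambda$, and let $V$ have as basis the monomials $v_1,\dots,v_s$ of the chosen corners. Put $V_k=\langle v_1,\dots,v_k\rangle$ and $L_S=\langle v_i:i\in S\rangle$, so that $f(L_S)=I_{\lambda^S}$. The Schubert variety
\[
\Omega=\{L\in G:\dim(L\cap V_{k_i})\ge i\text{ for all }i\}
\]
contains $L_S$ exactly when $S\in\mathcal F_\kk$.

\begin{maintheorem}\label{thm:C}
We have $H^{>0}(\Omega,\PP^\vee)=H^{>0}(\Omega,\PP)=0$, and there are isomorphisms of $S_N$-modules, reversing the bigrading,
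\[
H^0(\Omega,\PP^\vee)\simeq\bigcap_{S\in\mathcal F_\kk}\GH_S,\qquad
H^0(\Omega,\PP)^\vee\simeq\sum_{S\in\mathcal F_\kk}\GH_S .
\]
\end{maintheorem}

\subsection{Vanishing on Schubert varieties}
Let $\widetilde\Omega$ be the variety of flags $L_1\subset\dots\subset L_d$ with $\dim L_i=i$ and $L_i\subseteq V_{k_i}$, and put $\xi_i=L_i/L_{i-1}$. This tower of projective bundles is the Kempf--Laksov resolution of $\Omega$. Since Schubert varieties have rational singularities, the derived direct image of $\OO_{\widetilde\Omega}$ is $\OO_\Omega$.

\begin{lemma}\label{lem:schub}
For a Schubert variety $\Omega$ defined by any flag in $V$, the bundles $\PP$ and $\PP^\vee$ have no higher cohomology on $\Omega$, and $A_N\to H^0(\Omega,\PP)$ is surjective.
\end{lemma}
\begin{proof}
Inside the flag bundle of $\SS$, the variety $\widetilde\Omega$ is cut out successively by the regular sections $\xi_i\to V/V_{k_i}$. So the cone of $\OO_G\to\OO_\Omega$ is built from the direct images of the objects $\LL^m[|m|]$ with $0\ne m\in\ZZ_{\ge0}^d$, where $\LL_i=\xi_{d+1-i}$.

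Such a direct image is zero or equals $\Sch_\gamma\SS[|\gamma|-\ell]$. Here $\gamma_i-i=m_{\pi(i)}-\pi(i)$ for a permutation $\pi$ of length $\ell$, and $\gamma$ is a nonempty partition. For $i'\ge i$ we have $\pi(i')\ge i-\gamma_i$. Hence all values below $i-\gamma_i$ are taken before position $i$, and at most $\min(\gamma_i,i-1)$ indices $i'<i$ satisfy $\pi(i')>\pi(i)$. Summing over $i$ gives $\ell\le|\gamma|-b(\gamma)$.

The cone is thus built from objects $\Sch_\gamma\SS[j]$ with $j\ge b(\gamma)>a(\gamma)$. By Theorem \ref{thm:B}, their tensor products with $\PP$ have no cohomology in degrees $\ge0$. By \eqref{eq:dual} and the identity $a(\gamma+1^d)=b(\gamma)$, their tensor products with $\PP^\vee$ have none in degrees $>0$. The assertions now follow from Theorem \ref{thm:B} for $G$.
\end{proof}

\subsection{Reduction to fixed points}
For $L\in G$, put $\mathsf M_L=J(f(L))^\perp\subset A_N$. These spaces are the fibers of $\PP^\vee$, viewed as a subbundle of a trivial bundle. By (H1), $\mathsf M_{L_S}=\GH_S$. Let $\operatorname{supp}L$ be the set of $S$ for which the $S$-th Pl\"ucker coordinate of $L$ is nonzero. The next proof uses the familiar fact that the coordinate points generate the Grassmannian under joining by lines; compare \cite{CS}.

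\begin{lemma}\label{lem:line}
We have $\bigcap_{S\in\operatorname{supp}L}\GH_S\subseteq\mathsf M_L\subseteq\sum_{S\in\operatorname{supp}L}\GH_S$.
\end{lemma}
\begin{proof}
A line $C\subseteq G$ is a Schubert variety for some flag. Since $\PP$ is globally generated and $H^1(C,\PP^\vee)=0$, the restriction $\PP|_C$ is a sum of copies of $\OO$ and $\OO(1)$. Since $A_N\to H^0(C,\PP)$ is surjective, the spaces $\mathsf M_L$ for $L\in C$ have the form $M'\oplus(\ell_L\otimes M'')$ inside $M'\oplus(\CC^2\otimes M'')$. Here $\ell_L$ runs over the lines in $\CC^2$. So for distinct $L',L''\in C$ and any $L\in C$,
\[
\mathsf M_{L'}\cap\mathsf M_{L''}\subseteq\mathsf M_L\subseteq\mathsf M_{L'}+\mathsf M_{L''}.
\]
If $L$ is not a coordinate subspace, choose an index $h$ that lies in some but not all members of $\operatorname{supp}L$. Rescaling $v_h$ moves $L$ along a line, whose two limit points have supports properly contained in $\operatorname{supp}L$. Induct on the size of the support.
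\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
The vanishing is Lemma \ref{lem:schub}. Since $\Omega$ is reduced, connected and projective, $H^0(\Omega,\PP^\vee)=\bigcap_{L\in\Omega}\mathsf M_L$. The kernel of the surjection $A_N\to H^0(\Omega,\PP)$ is $\bigcap_{L\in\Omega}J(f(L))$, so $H^0(\Omega,\PP)^\vee=\sum_{L\in\Omega}\mathsf M_L$. For $L\in\Omega$ we have $\operatorname{supp}L\subseteq\mathcal F_\kk$, and Lemma \ref{lem:line} finishes the proof. \qed

\section{Characters and dimensions via localization}\label{sec:loc}

\subsection{The intersection formula}\label{sec:KO}

\begin{maintheorem}\label{thm:D}
Formula \eqref{eq:main} and its counterpart for sums hold. Consequently, Conjecture 2.3 of \cite{KO} is true.
\end{maintheorem}
\begin{proof}
The $T$-fixed points of $\widetilde\Omega$ are the flags $L_j=\langle v_{i_1},\dots,v_{i_j}\rangle$, where the $i_j\le k_j$ are distinct. The tangent weights at such a point are $w_h/w_{i_j}$ for $h\in[k_j]\setminus\{i_1,\dots,i_j\}$. Apply the Atiyah--Bott formula to $\PP^\vee$ and $\PP$, and use (H1) and Theorem \ref{thm:C}. This gives both formulas.

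We now recall the conjecture. Let $S=\{i_1<\dots<i_d\}$ have complement $\{j_1<\dots<j_{d'}\}$, and let $\nu\subseteq d\times d'$. The family $S(\nu)$ of \cite{KO} consists of the $d$-subsets $S'$ for which $S\setminus S'$ can be matched with $S'\setminus S$ by pairs $(i_r,j_h)$ with $h\le\nu_r$. By \cite[Lemma 2.1]{KO}, $\widetilde H_{\lambda^S}$ is the value at $z_h=w_h^{-1}$ of
\[
\Phi_S(z)=\sum_{\rho\subseteq d\times d'}\frac{s_{\tilde\rho}[z_{[s]\setminus S}]}{\prod_{h\notin S}z_h}\,\mathrm I_\rho ,
\]
in which the $\mathrm I_\rho$ are treated as constants. Let $\pi_{i,j}\Phi=(z_j\Phi-z_i\Phi|_{z_i\leftrightarrow z_j})/(z_j-z_i)$. The conjecture says that the character of $\bigcap_{S'\in S(\nu)}\GH_{S'}$ is obtained by applying to $\Phi_S$ the operators $\pi_{i_r,j_h}$, for all cells $(r,h)$ of $\nu$, and then specializing. The order of the operators is left implicit in \cite{KO}; we take that of any standard tableau of shape $\nu$.

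Order the corners as
\[
j_1,\dots,j_{\nu_d},\ i_d,\ j_{\nu_d+1},\dots,j_{\nu_{d-1}},\ i_{d-1},\ \dots.
\]
Then $S(\nu)$ is a Schubert family. Its Schubert variety $\Omega(\nu)$ is the closure of the set of subspaces spanned by vectors $v_{i_r}+\sum_{h\le\nu_r}c_{rh}v_{j_h}$, $1\le r\le d$.

Let $\chi_\nu(z)$ be the sum \eqref{eq:main} for this family, with $w_h^{-1}$ replaced by $z_h$ and $\widetilde H_{\lambda^{S'}}$ by $\Phi_{S'}(z)$. Up to inverting characters, it is the equivariant Euler characteristic on $\Omega(\nu)$ of a fixed linear combination of $GL(V)$-equivariant bundles. Clearly $\chi_\varnothing=\Phi_S$. If the cell $(r,h)$ can be added to $\nu$, giving $\nu^+$, then $i_r$ immediately precedes $j_h$ in our order. So $\Omega(\nu^+)$ is swept out from $\Omega(\nu)$ by the corresponding minimal parabolic subgroup. Demazure's formula gives $\chi_{\nu^+}=\pi_{i_r,j_h}\chi_\nu$, and the conjecture follows by induction.
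\end{proof}

\subsection{The Chern character}
The dimensions follow from a non-equivariant identity. For a general formula for Chern characters on $H_n$, see Boissi\`ere \cite{Boi}.

\begin{proposition}\label{prop:ch}
We have $\ch\PP_n=n!\,\td(\BB_n^\vee)^{-1}$. Hence $\ch\PP^\vee=N!\,\td\SS$ on $G$.
\end{proposition}
\begin{proof}
The description of $H_n$ by commuting matrices gives $[TH_n]=[\BB_n]+[\BB_n^\vee]$ in $K$-theory \cite{Nak}. The scheme $Y=H_{n-1,n}$ is the projectivization of the universal ideal $\mathcal J$ on $H_{n-1}\times\mathbb A^2$ \cite{ES}. Its tautological quotient is $\LL=\ker(p^*\BB_n\to p'^*\BB_{n-1})$.

Choose a resolution $0\to E_1\to E_0\to\mathcal J\to0$ by vector bundles. The Koszul resolution $\BB_{n-1}\to\BB_{n-1}^2\to\BB_{n-1}$ of $\OO/\mathcal J$ shows that $[E_0]-[E_1]=1$. By (H4), $Y$ is the zero scheme of a regular section of $E_1^\vee\otimes\LL$ on the projectivization of $E_0$. Therefore
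\[
[TY]=p'^*[TH_{n-1}]+1+[\LL],\qquad [TY]-p^*[TH_n]=1-[\LL^\vee].
\]
By (H4), Grothendieck--Riemann--Roch and induction on $n$,
\[
\ch\PP_n=(n-1)!\,p_*\bigl(\td(p'^*\BB_{n-1}^\vee)^{-1}\td(\LL^\vee)^{-1}\bigr)=(n-1)!\,p_*p^*\td(\BB_n^\vee)^{-1}.
\]
The morphism $p$ has degree $n$, which proves the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Put $u_i=1-\xi_i$ in the rational $K$-theory of $\widetilde\Omega$. By Proposition \ref{prop:ch},
\[
[\PP^\vee]=N!\prod_i\frac{-\xi_i\log(1-u_i)}{u_i}.
\]
Along the $i$-th projective bundle of the tower, the direct image of $\xi_i^{-m}$ for $m\ge0$ is $\operatorname{Sym}^m(V_{k_i}/L_{i-1})^\vee$. Its class is the coefficient of $\xi_i^m$ in $(1-\xi_i)^{-k_i}\prod_{j<i}(1-\xi_i/\xi_j)$. Move this residue from $\xi_i=0$ to $\xi_i=1$. We find that the direct image of any power series $\psi(u_i)$ is the coefficient of $u_i^{k_i-1}$ in $\psi(u_i)\,\xi_i^{-1}\prod_{j<i}(u_i-u_j)/\xi_j$. Hence
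\[
\chi(\Omega,\PP^\vee)=N!\,\Bigl[\prod_iu_i^{k_i}\Bigr]\ \prod_{j<i}(u_i-u_j)\prod_i\frac{-\log(1-u_i)}{(1-u_i)^{d-i}},
\]
where the bracket extracts a coefficient. Expanding the Vandermonde determinant and using Theorem \ref{thm:C} gives the first formula. The second follows in the same way from $[\PP]=[\PP^\vee]\prod_i\xi_i^{-1}$.
\end{proof}

\section{Macdonald pieces and primitive modules}\label{sec:tilt}

\subsection{Schur positivity}
For $\alpha\subseteq d'\times d$, put $\DD_\alpha=\Sch_\alpha\QQ[-a(\alpha)]$. Call a vector bundle $E$ on $G$ \emph{balanced} if it satisfies the following two conditions.
\begin{enumerate}
\item[(B1)] $H^i(G,E^\vee\otimes\Sch_\beta\SS)=0$ for all $\beta\subseteq d\times d'$ and $i\ne b(\beta)$.
\item[(B2)] $\Hom(\DD_\alpha,E[i])=0$ for all $\alpha\subseteq d'\times d$ and $i>0$.
\end{enumerate}
Both conditions pass to direct sums and summands. By Kapranov's results, (B1) holds if and only if $E$ is built from the $\DD_\alpha$. The multiplicity of $\DD_{\beta'}$ is then $\dim H^{b(\beta)}(G,E^\vee\otimes\Sch_\beta\SS)$. By Lemma \ref{lem:bott}(2), condition (B2) holds whenever
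\begin{equation}\label{eq:built}
E\text{ is built from objects }\Sch_\delta\QQ^\vee[j]\text{ with }\delta\subseteq d'\times d,\ j\ge b(\delta).
\end{equation}

\begin{maintheorem}\label{thm:E}
The bundle $\PP$ is balanced. If $\beta$ is the complement of $\nu$ in $d\times d'$, then
\[
(-1)^{a(\tilde\nu)}\,\mathrm I_\nu=(w_1\cdots w_s)^{-1}\,\Frob H^{b(\beta)}(G,\PP\otimes\det\SS\otimes\Sch_\beta\SS).
\]
\end{maintheorem}
\begin{proof}
Theorem \ref{thm:B} and \eqref{eq:kap} show that $\PP$ satisfies \eqref{eq:built}, because $|\gamma|-a(\gamma)=b(\gamma')$. This gives (B2). Dualizing \eqref{eq:built} and applying Lemma \ref{lem:bott}(1) gives (B1) for $i<b(\beta)$. For $i>b(\beta)$ it follows from \eqref{eq:dual} and Theorem \ref{thm:B}.

By localization, the equivariant Euler characteristic of $\PP\otimes\det\SS\otimes\Sch_\beta\SS$ is
\[
\sum_S\frac{s_\beta[w_S]\prod_{i\in S}w_i}{\prod_{i\in S,\,j\notin S}(1-w_i/w_j)}\,\widetilde H_{\lambda^S}=(-1)^{|\beta|}w_1\cdots w_s\,\mathrm I_\nu .
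\]
Here we used $s_\beta[w_S]\prod_{i\in S}z_i^{d'}=s_\nu[z_S]$. By (B1) and \eqref{eq:dual}, only the degree $b(\beta)$ contributes. Finally, $|\beta|-b(\beta)=a(\tilde\nu)$.
\end{proof}

When all corners of $\lambda$ are chosen, Kim and Oh \cite[Theorem 1.1]{KO} proved that
\begin{equation}\label{eq:KO}
e_{N-l}^\perp\mathrm I_\nu=0\ \text{ for }l<|\tilde\nu|,\qquad e_{N-|\tilde\nu|}^\perp\mathrm I_\nu=(\text{a monomial in }q,t)\cdot\nabla s_{\tilde\nu}.
\end{equation}
They also showed that the second expression is monomial positive after multiplication by their conjectured sign, so that sign agrees with ours. Theorem \ref{thm:E} now realizes $(-1)^{a(\alpha)}\nabla s_\alpha$ as the character of the sign-isotypic part, under $S_{N-|\alpha|}$, of one cohomology group. Its Schur positivity was previously known from the Loehr--Warrington formula \cite{BHMPS} and LLT positivity \cite{GrH}.

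\subsection{Tilting bundles}
The next lemma is Ringel's argument for tilting modules \cite{Rin}, applied to the objects $\DD_\alpha$.

\begin{lemma}\label{lem:ringel}
In an indecomposable balanced bundle, exactly one of the $\DD_\alpha$ that occur has maximal $|\alpha|$, and it occurs once. This \emph{label} $\alpha$ determines the bundle up to isomorphism.
\end{lemma}
\begin{proof}
Let $E$ be balanced, and let $m$ be the largest size that occurs in it. Dualizing \eqref{eq:kap} for $E^\vee$ gives a triangle $E^{\rm top}\to E\to E^{\rm low}$. Here $E^{\rm top}$ is a direct sum of objects $\DD_\alpha$ with $|\alpha|=m$, and $E^{\rm low}$ is built from smaller ones.

Let $E'$ be balanced with the same $m$. Since $\Ext^\bullet(E^{\rm top},E'^{\rm low})=0$, there is a restriction map $\Hom(E,E')\to\Hom(E^{\rm top},E'^{\rm top})$ compatible with composition. It is surjective, because $\Hom(E^{\rm low},E'[1])=0$ by (B2).

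If $E$ is indecomposable, then $\End E$ is local. Its quotient $\End E^{\rm top}$ is a product of matrix algebras, so $E^{\rm top}=\DD_\alpha$. If $E'$ is indecomposable with the same label, lift the identity of $\DD_\alpha$ in both directions. The two composites are not nilpotent, hence are invertible.
\end{proof}

\begin{proposition}\label{prop:tilt}
For each $\alpha\subseteq d'\times d$ there is an indecomposable balanced bundle $\TT_\alpha$ with label $\alpha$. There are positive rational numbers $m_\alpha$, depending only on $s$ and $d$, such that
\[
\PP\simeq\bigoplus_\alpha\TT_\alpha^{\oplus m_\alpha N!}.
\]
In particular, $\PP$ is a tilting bundle on $G$.
\end{proposition}
\begin{proof}
First let $\lambda$ be the staircase with $s$ corners, so that $N\ge dd'$. Put $l=|\alpha|$, and let $E\subseteq\PP$ be the summand of $S_{N-l}$-invariants. By \eqref{eq:dual}, Theorem \ref{thm:E} and \eqref{eq:KO}, the object $\DD_\alpha$ occurs in $E$, and no $\DD_\gamma$ with $|\gamma|>l$ does. So $E$ has a summand $\TT_\alpha$ with label $\alpha$.

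By triangularity, the $\TT_\alpha$ generate $D^b(G)$ and their classes form a basis of $K_0(G)$. For any $\lambda$, the bundle $\PP$ is a direct sum of them by Lemma \ref{lem:ringel}. By Proposition \ref{prop:ch}, the class $[\PP]/N!$ does not depend on $\lambda$, so neither do the multiplicities divided by $N!$. They are positive by the staircase case. Finally, (B1) and (B2) imply $\Ext^{>0}(\PP,\PP)=0$.
\end{proof}

\subsection{Primitive modules}

\begin{maintheorem}\label{thm:F}
The decomposition \eqref{eq:prim} holds with $U_\alpha=H^0(G,\TT_\alpha)^\vee$ and $U_{\alpha,S}=\TT_\alpha(L_S)^\vee$, with reversed gradings. The $\GH_S$ generate a distributive lattice if and only if $d\in\{1,s-1\}$.
\end{maintheorem}
\begin{proof}
\emph{The decomposition.} Translation by $GL(V)$ preserves balanced bundles and their labels, so it fixes each $\TT_\alpha$ up to isomorphism. Let $T_V$ be the diagonal torus of $GL(V)$. The automorphisms of $\TT_\alpha$ lifting elements of $T_V$ form a linear algebraic group. It is an extension of $T_V$ by $\operatorname{Aut}\TT_\alpha$, which is the product of $\CC^\times$ and a unipotent group. A maximal torus is an extension of $T_V$ by $\CC^\times$, and therefore splits. Fix a $T_V$-linearization of $\TT_\alpha$ obtained in this way.

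The torus $T$ acts through $T_V$ with weights $w_1,\dots,w_s$. Let $\mathsf W_\alpha$ be a $(T\times S_N)$-stable complement in $\Hom(\TT_\alpha,\PP)$ to the subspace of maps that are not split injections. By the Krull--Schmidt theorem and Proposition \ref{prop:tilt}, evaluation $\bigoplus_\alpha\TT_\alpha\otimes\mathsf W_\alpha\to\PP$ is an equivariant isomorphism, and $\dim\mathsf W_\alpha=m_\alpha N!$. Theorem \ref{thm:C} for $\Omega=G$ now gives \eqref{eq:prim}.

Every $\mathsf W_\alpha$ is nonzero. Hence the $\GH_S$ generate a distributive lattice if and only if, for every balanced $E$, the subspaces $E(L_S)^\vee\subseteq H^0(G,E)^\vee$ do.

\emph{The cases $d=1$ and $d=s-1$.} The first is proved in \cite[Section 6]{GKSX}. In the second, $\QQ$ is a line bundle, and for $1\le j\le d$ we have exact sequences
\[
\textstyle 0\to\bigwedge^j\SS^\vee\to\bigwedge^{d-j}V\otimes\QQ\to\bigwedge^{d-j-1}V\otimes\QQ^2\to\dots\to\QQ^{d-j+1}\to0,
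\]
\[
\textstyle 0\to\QQ^{-j}\to V^\vee\otimes\QQ^{1-j}\to\dots\to\bigwedge^jV^\vee\to\bigwedge^j\SS^\vee\to0 .
\]
They give (B1) and \eqref{eq:built}. So the $s$ indecomposable bundles $\bigwedge^j\SS^\vee$, for $0\le j\le d$, are balanced, and they exhaust the $\TT_\alpha$. The corresponding subspaces $\bigwedge^jL_S\subseteq\bigwedge^jV$ are coordinate subspaces, so they generate a distributive lattice.

\emph{The cases $2\le d\le s-2$.} Deleting $d-2$ fixed corners and keeping four of the others reduces us to $d=2$ and $s=4$. Put $U=\bigwedge^2V$ and $E=(U\otimes\OO)/\det\SS$. This bundle satisfies \eqref{eq:built}, since $\det\SS\simeq\bigwedge^2\QQ^\vee$. It satisfies (B1) because of the sequence
\[
0\to E\to V\otimes\QQ\to\operatorname{Sym}^2\QQ\to0.
\]
Thus $E$ is a summand of a sum of copies of $\PP$. By \eqref{eq:dual}, so is $E'=E^\vee(1)=\ker(U^\vee\otimes\OO(1)\to\OO(2))$, and hence $E'$ is balanced.

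Let $\omega$ be the symmetric bilinear form on $U$ defining the Pl\"ucker quadric. Then $H^0(G,E')=\bigwedge^2U^\vee\oplus\CC\omega$. In the dual space $\bigwedge^2U\oplus\CC$, the subspace attached to a point $[v]\in G$ is $\{(v\wedge u,\omega(v,u)):u\in U\}$. Choose representatives $p_1,\dots,p_6$ of the coordinate points with $\omega(p_i,p_{i+3})=1$ for $i\le3$, and let $Y_i$ be the subspace attached to $p_i$. The vectors $g_i=(p_i\wedge p_{i\pm3},1)\in Y_i$ satisfy $g_1+g_4=g_2+g_5$. Therefore
\[
g_1\in Y_1\cap(Y_2+Y_4+Y_5).
\]
On the other hand, let $j\ne1$. An element of $Y_1\cap Y_j$ has first coordinate $c\,p_1\wedge p_j$ for some scalar $c$. Its second coordinate equals both $c\,\omega(p_1,p_j)$ and $-c\,\omega(p_1,p_j)$, so it is zero. Hence $g_1\notin\sum_{j\neq1}(Y_1\cap Y_j)$, and distributivity fails.
\end{proof}

\end{document}
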